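\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\dres}{\delta_{\mathrm{res}}}
\newcommand{\dcor}{\delta_{\mathrm{cor}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Mb}{\overline M}

\begin{document}

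\title[Multiplicative Determinants of SG-Operators]{The Multiplicative Determinants of Classical SG-Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all homomorphisms from the group of invertible classical $SG$-pseudodifferential operators into abelian groups, on $\R^n$ and on manifolds with ends, $n\ge2$. We assume no continuity, no Agmon angle and no restriction to the identity component. Besides the order and the principal symbol there is one residue determinant for each end. For $n\ge3$ and operators whose orders in $x$ and $\xi$ agree, each end carries exactly two further determinants, which have no counterpart on closed manifolds. For $n=2$ and order zero there are infinitely many. We also determine all traces in order zero, and show that the Lescure--Paycha classification on closed manifolds extends in order zero to determinants without any regularity.
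\end{abstract}

\maketitle

\section{Introduction}

The zeta-regularized determinant of Ray and Singer \cite{RS} is not multiplicative, see Kontsevich and Vishik \cite{KV}. In 2005, Scott \cite{Scott} showed that this defect disappears if the regularized trace of $\log A$ is replaced by the noncommutative residue \cite{Wod}. For classical elliptic operators with a spectral cut on a closed manifold, the \emph{residue determinant}
$$\det\nolimits_{\res}A=\exp(\res\log A)$$
is multiplicative. Lescure and Paycha \cite{LP} proved a converse. They considered multiplicative determinants on the identity component of the invertible operators which are continuous along paths and of class $C^1$ in order zero. All of these are built from the residue determinant and the principal symbol. Their proof rests on the classification of the traces on operators of order zero, for which see also Ponge \cite{Ponge} and Lesch and Neira Jim\'enez \cite{LN}.

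On $\R^n$ and on manifolds with ends, a natural substitute for the classical calculus is the $SG$ (or scattering) calculus. Its symbols satisfy
$$|D_\xi^\alpha D_x^\beta a(x,\xi)|\le C_{\alpha\beta}(1+|\xi|)^{\mu-|\alpha|}(1+|x|)^{m-|\beta|}$$
and have expansions into homogeneous terms in both variables. The facts we need are collected in the Appendix. Maniccia, Schrohe and Seiler \cite{MSS} constructed zeta-regularized determinants in this calculus. They posed the problem of constructing the multiplicative determinants on $SG$-manifolds and classifying them, in extension of \cite{Scott} and \cite{LP}. In this paper we solve that problem in every dimension $n\ge2$.

Let $M$ be connected with $k\ge1$ ends, and let $E$ be a vector bundle. For a subgroup $\Omega\subset\R^2$, let $G^\Omega$ be the group of all invertible classical $SG$-operators on $E$ with order $(\mu,m)\in\Omega$. Let $\Gamma$ be the group of invertible principal symbols of index zero. Our main result, Theorem \ref{main}, computes the abelianization of the abstract group $G^\Omega$. For $n\ge3$ it reads
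\begin{equation}\label{intro}
(G^\Omega)^{\ab}\cong
\begin{cases}
\Omega\times\Gamma^{\ab}\times\C^k\times\C^{2k},&\text{if }\mu=m\text{ for all }(\mu,m)\in\Omega,\\
\Omega\times\Gamma^{\ab}\times\C^k,&\text{otherwise.}
\end{cases}
\end{equation}
For line bundles $\Gamma$ is abelian, so that $\Gamma^{\ab}=\Gamma$.

The factor $\C^k$ consists of the logarithms of the residue determinants, one for each end. They need no spectral cut and are defined on every connected component. On $\R^n$ the logarithm of the residue determinant is, up to the factor $-\mu m$, the residue at the pole $z=0$ of the zeta function of \cite{MSS}.

The factor $\C^{2k}$ is not predicted by the closed case. Nor is it visible in the residue traces on the algebra of all integer orders, studied by Melrose and Nistor \cite{MN} and Nicola \cite{Nic}. It arises because, at the corner $|x|=|\xi|=\infty$, operators of order $(0,0)$ commute with the generator of dilations. There they behave like operators on the cross-section which depend on the parameter $p=x\cdot\xi$. This produces two \emph{corner traces}, which in every dimension are read off from the term of order $(-1,-1)$. They are related in spirit to the traces on parameter-dependent operators of Melrose \cite{Mel95} and Lesch and Pflaum \cite{LPf}. For $n=2$ the corner traces form an infinite-dimensional space.

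We pass from traces to determinants by integration along paths, as de la Harpe and Skandalis \cite{dlHS} did for Banach algebras. For the converse we do not differentiate the given determinant. We show instead that an operator on which all our invariants are trivial is a \emph{finite} product of commutators. Statements of this type are known for classes of $C^*$-algebras, see Robert \cite{Rob} and the references there. On the symbolic level we use Euler's identity, as is customary in uniqueness proofs for traces \cite{Wod,Ponge,MSS}. The method also gives all traces in order zero (Theorem \ref{traces}) and applies to closed manifolds (Theorem \ref{closed}).

We do not treat $n=1$, where the unit sphere is disconnected and our arguments do not apply. We also leave aside the more general calculi on noncompact manifolds mentioned in \cite{MSS}.

\section{The Residue, Corner Traces and Determinants}

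Until Section \ref{sec:closed}, $M$ is a connected manifold of dimension $n\ge2$ with ends $(1,\infty)\times C_j$, $j=1,\dots,k$, where $k\ge1$ and the $C_j$ are closed and connected. All symbols are classical. We write $S^{\mu,m}$ for the scalar symbols and $\Psi^{\mu,m}$ for the operators on $E$, and abbreviate
$$S_N=S^{-N,-N},\qquad \Psi_N=\Psi^{-N,-N},\qquad \cK=\bigcap_N\Psi_N,\qquad G=G^{\{0\}}.$$
Multiplicative commutators are denoted by $(A,B)=ABA^{-1}B^{-1}$.

\subsection{The Residue at an End}

We shall use a standard fact repeatedly.

\begin{lemma}\label{div}
Let $d\ge2$, and let $h$ be smooth and homogeneous of degree $-d$ on $\R^d\setminus0$. Then $h$ is the divergence of a field homogeneous of degree $1-d$ if and only if $\int_{|\eta|=1}h\,d\sigma=0$. The field can be chosen to depend linearly and continuously on $h$.
\end{lemma}

\begin{proof}
The flux of such a field through $|\eta|=R$ does not depend on $R$, which gives necessity. Conversely, solve $\Delta_{\mathbb S^{d-1}}g=h$ on the sphere and take the gradient of $|\eta|^{2-d}g(\eta/|\eta|)$.
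\end{proof}

Let $A$ have integer orders and local symbol $a$. Wodzicki's density
$$\omega_A=(2\pi)^{-n}\Big(\int_{|\xi|=1}\tr a^{(-n)}(x,\xi)\,d\sigma(\xi)\Big)dx$$
is globally defined on $M$. On the $j$-th end it has an expansion in terms $r^l\omega_l(y)\,dr/r$, where the $\omega_l$ are densities on $C_j$. We let
$$\Res_jA=\int_{C_j}\omega_0,\qquad \Res=(\Res_1,\dots,\Res_k).$$
In a chart, $\Res_j$ is $(2\pi)^{-n}$ times the integral over $|x|=|\xi|=1$ of the component of $\tr a$ of degree $-n$ in both variables. The same formulas define $\omega_c$ and $\Res c$ for $c\in S_n$.

We have $\Res AB=\Res BA$ whenever $AB$ has integer orders, cf.\ \cite{MN,Nic}. Indeed, after localization in a chart, the trace of the symbol of $[A,B]$ is an asymptotic sum of $x$- and $\xi$-derivatives of classical symbols, and Lemma \ref{div} applies.

\subsection{Traces at the Corner}

Fix an end, and write $C=C_j$ and $d=n-1$. We use the coordinates $t=\log r$ and $y\in C$, with dual variables $p$ and $\eta$. In a conic chart, $p=x\cdot\xi$. Let $H_l$ be the space of smooth functions $a(y,\eta,p)$ on $(T^*C\times\R)\setminus0$ that are homogeneous of degree $l$ in $(\eta,p)$.

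For $a\in S^{l,l}$, the component of degree $l$ in both $x$ and $\xi$ does not depend on $t$. It is an element $a^\sharp\in H_l$, and every element of $H_l$ arises in this way. We have $a^\sharp=0$ on all ends if and only if $a\in S^{l-1,l}+S^{l,l-1}$. For $f,g\in S^{0,0}$,
\begin{equation}\label{cornerbracket}
\{f,g\}^\sharp=\{f^\sharp,g^\sharp\}_C
:=\partial_\eta f^\sharp\cdot\partial_yg^\sharp-\partial_yf^\sharp\cdot\partial_\eta g^\sharp .
\end{equation}
Thus $p$ is merely a parameter. We put $\lambda=(p^2+|\eta|_C^2)^{1/2}\in H_1$, where $|\cdot|_C$ is the norm given by the metric on $C$.

For $a\in H_{-1}$ let $h=\partial_p^{d-1}a$, which has degree $-d$. In local coordinates on $C$ define
$$t^0(a)=\int_{|\eta|=1}h(y,\eta,0)\,d\sigma(\eta),\qquad
t^1(a)=\int\big(h(y,\eta,1)-h(y,\eta,-1)\big)\,d\eta .$$
The last integrand is $O(|\eta|^{-d-1})$, so the integral converges. Both $t^0(a)dy$ and $t^1(a)dy$ are densities on $C$. For $n=2$ we replace the definition of $t^0$ by $t^0(a)=a|_{p=0}$.

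\begin{definition}
For $n\ge3$ let $\cV_j=\C^2$ and
$$\tau(a)=\Big(\int_Ct^0(a)\,dy,\ \int_Ct^1(a)\,dy\Big).$$
For $n=2$ let $\tau(a)=\big(a|_{p=0},\int_Ct^1(a)\,dy\big)$. It takes values in $\cV_j=F_j\times\C$, where $F_j$ is the space of smooth functions of degree $-1$ on $T^*C\setminus0$. We put $\cV=\cV_1\times\dots\times\cV_k$.
\end{definition}

In the following, $\chi$ stands for $\chi_0(p/|\eta|)$, where $\chi_0\in C_c^\infty(\R)$ equals $1$ near $0$.

\begin{lemma}\label{fibre}
A smooth function $a$ of degree $-1$ on $(\R^d\times\R)\setminus0$ is of the form $\dv_\eta b$, with $b$ smooth of degree $0$, if and only if $t^0(a)=0$ and $t^1(a)=0$. One can choose $b$ to depend linearly and continuously on $a$.
\end{lemma}

\begin{proof}
Let $a=\dv_\eta b$. Then $t^0(a)=0$ by Lemma \ref{div} if $d\ge2$. For $d=1$ the same holds because $b(\cdot,0)$ is locally constant. The difference of the values of $\partial_p^{d-1}b$ at $p=1$ and $p=-1$ is $O(|\eta|^{-d})$, so $t^1(a)=0$ by the divergence theorem.

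For the converse, write $a=\sum_{l<d}p^la_l(\eta)+R$ on $\eta\ne0$, with $R=O(p^d)$. Put
$$c=\sum_{l<d-1}\frac{p^la_l}{d-1-l}-\int_0^1s^{-d}R(\eta,sp)\,ds .$$
This function is smooth of degree $-1$ on $\eta\neq0$. Euler's identity and an integration by parts in $s$ give
$$\dv_\eta(\eta c)=(d-1-p\partial_p)c=a-p^{d-1}a_{d-1}.$$
Since $t^0(a)=0$, we have $a_{d-1}=\dv b'$ with $b'$ of degree $1-d$; for $d=1$ take $b'=0$. Subtracting $\dv_\eta\big(\chi(\eta c+p^{d-1}b')\big)$, we may therefore assume that $a$ vanishes near $p=0$.

Now $a(\cdot,\pm1)$ has compact support. Denote its integral by $I_\pm$. By homogeneity,
$$0=t^1(a)=(d-1)!\,\big(I_+-(-1)^{d-1}I_-\big).$$
The function $\dv_\eta(\chi p^{d-1}\eta|\eta|^{-d})$ also vanishes near $p=0$, and its integral at $p=1$ is $|\mathbb S^{d-1}|\neq0$. After subtracting a multiple of it we have $I_+=0$, hence also $I_-=0$. Then $a(\cdot,\pm1)=\dv b_\pm$ with compactly supported $b_\pm$, and we take $b=b_\pm(\eta/|p|)$ for $\pm p>0$.
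\end{proof}

\begin{proposition}\label{corner}
The map $\tau:H_{-1}\to\cV_j$ is onto. Its kernel is the linear span of the brackets $\{f,g\}_C$ with $f,g\in H_0$.
\end{proposition}

\begin{proof}
If $g$ is supported over a chart of $C$, then
\begin{equation}\label{divform}
\{f,g\}_C=\dv_y(g\,\partial_\eta f)-\dv_\eta(g\,\partial_yf).
\end{equation}
For $n=2$, moreover, $\partial_\eta f=\partial_\eta g=0$ at $p=0$. By Lemma \ref{fibre} and a partition of unity, $\tau$ vanishes on brackets.

Next, fix $\beta\in C_c^\infty(\R^d)$ with integral $1$, and consider in a chart
\begin{equation}\label{models}
a^0=\chi\,p^{d-1}|\eta|^{-d},\qquad
a^1=\begin{cases}p^{-1}\beta(\eta/p),&p>0,\\0,&p\le0.\end{cases}
\end{equation}
Then $t^0(a^1)=0$ and $t^1(a^1)=(d-1)!$, while $t^0(a^0)\ne0$. Multiplying by functions of $y$ gives surjectivity for $n\ge3$. For $n=2$ we use $a^1$ together with the functions $\chi v$, $v\in F_j$.

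Let $e=a^1$, or $e=a^0$ if $n\ge3$. Then $e/p$ is smooth. Put
$$\lambda_0=(|\eta|^2+p^2)^{1/2},\qquad f_0=p/\lambda_0,\qquad f_i=\eta_i/\lambda_0,\qquad g=\lambda_0^2e/p.$$
For $w=w(y)$ with compact support in the chart,
$$(\partial_{y_i}w)\,e=\{f_i,f_0gw\}_C-\{f_0,f_igw\}_C .$$
Here $f_0,f_i$ may be cut off outside the support of $w$, so the left-hand side is a sum of brackets.

Now let $\tau(a)=0$. As $C$ is connected, a density with integral zero is a finite sum of terms $\partial_{y_i}w\,dy$ supported in charts. Subtracting brackets, we can thus achieve that $t^0(a)$ and $t^1(a)$ vanish identically. A partition of unity on $C$ and Lemma \ref{fibre} then write $a$ as a sum of terms $\partial_{\eta_i}b=-\{y_i,b\}_C$ with $b\in H_0$.
\end{proof}

For a scalar operator $A$ of order $(0,0)$, define $\tau(A)\in\cV$ by applying $\tau$, on each end, to the component of degree $(-1,-1)$ of the symbol $s(A)$ from the Appendix. By \eqref{cornerbracket} and Proposition \ref{corner}, $\tau$ vanishes on commutators. For general $E$, write $E$ as a direct summand of a trivial bundle, so that $A$ becomes a matrix $(A_{il})$ of scalar operators, and put $\tau(A)=\sum_i\tau(A_{ii})$.

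We obtain a continuous trace $\tau:\Psi^{0,0}\to\cV$ that vanishes on $\Psi^{-2,0}+\Psi^{0,-2}$. On $\Psi_1$ it does not depend on the symbol map or the embedding of $E$: if $A\in\Psi_1$ has leading symbol $c$, then $\tau(A)=\tau((\tr c)^\sharp)$.

\subsection{Determinants in Order Zero}

The trace $T=(\Res,\tau)$ descends to the algebra $\cB=\Psi^{0,0}/\Psi^{0,-n-1}$. The symbol at spatial infinity,
$$\sigma_e:\cB\to C^\infty(Y_e,\End E),$$
is onto and has nilpotent kernel. Hence $A$ is invertible in $\cB$ precisely when $\sigma_e(A)$ is invertible.

Recall that $Y_e$ is a bundle of closed balls over $\partial\Mb$. Let $\varepsilon(A)$ be the restriction of $\sigma_e(A)$ to the zero section. Conversely, an endomorphism $u$ of $E|_{\partial\Mb}$, extended independently of $r$, defines a multiplication operator $\iota(u)\in\cB$. Both $\varepsilon$ and $\iota$ are algebra homomorphisms, and $\varepsilon\iota=\mathrm{id}$. So $\cB^\times$ is the semidirect product of the normal subgroup
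$$K=\{A\in\cB^\times\mid\varepsilon(A)=1\}$$
with the group of invertible $\iota(u)$.

\begin{proposition}\label{delta}
There is a homomorphism $\delta=(\dres,\dcor):\cB^\times\to\C^k\times\cV$ which vanishes on the $\iota(u)$ and satisfies
\begin{equation}\label{var}
\frac d{ds}\delta(A_s)=T(A_s^{-1}\dot A_s)
\end{equation}
for every smooth path along which $\varepsilon(A_s)$ is constant. For $\dres$ the formula holds for all smooth paths.
\end{proposition}

\begin{proof}
Let $\kappa_v:Y_e\to Y_e$, $0\le v\le1$, be the radial contraction of the balls by the factor $v$. Let $R$ be a continuous linear right inverse of $\sigma_e$ with $R(1)=1$. Then
$$h_v(A)=vA+R\big(\sigma_e(A)\circ\kappa_v-v\,\sigma_e(A)\big)$$
maps $K$ to $K$. It satisfies $h_1(A)=A$, $h_0(A)=1$ and $h_v(1)=1$.

For $A\in K$ put $\delta(A)=\int_0^1T(A_s^{-1}\dot A_s)\,ds$, where $A_s$ is a smooth path in $K$ from $1$ to $A$. Since $T$ is a trace, $F(v,s)=h_v(A_s)$ satisfies
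$$\partial_vT(F^{-1}\partial_sF)=\partial_sT(F^{-1}\partial_vF).$$
So the integral equals the one along $v\mapsto h_v(A)$, and does not depend on the path. Using products and conjugates of paths, we see that $\delta$ is additive on $K$ and invariant under conjugation by $\cB^\times$. Therefore $\delta(A\,\iota(u)):=\delta(A)$, $A\in K$, defines a homomorphism satisfying \eqref{var}. The last assertion holds because $\Res$ vanishes on multiplication operators.
\end{proof}

In particular, $\delta$ is defined on $G$. Integrating \eqref{var} along $1+sc$ gives
\begin{equation}\label{lead}
\dcor(1+c)=\tau(c)\quad(c\in\Psi_1),\qquad \delta(1+c)=(\Res c,0)\quad(c\in\Psi_n).
\end{equation}

\begin{definition}
The exponentials of the $k$ components of $\dres$ are the \emph{residue determinants}. The maps $\exp(\ell\circ\dcor)$, with $\ell$ a linear form on $\cV$, are the \emph{corner determinants}.
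\end{definition}

\subsection{Determinants in Case $(\mu,m)\ne(0,0)$}

Let $X^s$, $Q^s$ and $W^s$ be the one-parameter groups from the Appendix, of orders $(0,s)$, $(s,0)$ and $(s,s)$. Every element of $G^{\R^2}$ is uniquely of the form $BX^mQ^\mu$ with $B\in G$.

\begin{proposition}\label{extres}
The formula $\dres(BX^mQ^\mu)=\dres(B)$ defines a homomorphism $G^{\R^2}\to\C^k$.
\end{proposition}

\begin{proof}
It suffices to show that $\dres$ is invariant under conjugation by $X^m$ and $Q^\mu$, and that it vanishes on $(Q^\mu,X^m)$. These conjugations preserve $K$ and $\Res$, so they preserve $\dres$ on $K$. Also $X^m$ commutes with $\iota(u)$. It remains to show that $\dres((Q^s,u))=0$ when $u$ is multiplication by $r^m$ or an invertible $\iota(u)$.

Let $L=\frac d{ds}Q^s|_{s=0}$. By \eqref{var} and the trace property,
$$\frac d{ds}\dres((Q^s,u))=\Res(L-uLu^{-1}).$$
In a chart, $L$ has the symbol $\ell=\log\langle\xi\rangle+\ell_0$ with $\ell_0$ of order $(0,0)$. The symbol of $uLu^{-1}$ is asymptotically
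$$\sum_\alpha\frac1{\alpha!}\,u\,\partial_\xi^\alpha\ell\,D_x^\alpha(u^{-1}).$$
The term with $\alpha=0$ has the same trace as $\ell$. For $\alpha\ne0$, $\partial_\xi^\alpha\ell$ is a $\xi$-derivative of a classical symbol, except for the contribution $\xi_i\langle\xi\rangle^{-2}$ when $|\alpha|=1$, which is odd in $\xi$. In both cases the component of degree $-n$ has integral zero over $|\xi|=1$. So Wodzicki's density of $L-uLu^{-1}$ vanishes.
\end{proof}

The corner determinants behave differently. For a subgroup $\Omega\subset\R^2$, let $Z_\Omega\subset\cV$ be the subgroup generated by the elements $\dcor((P,B))$. Here $B$ runs through $G$, and $P$ through the elements of $G^\Omega$ with $\sigma(P)=1$. We put
$$\cV_\Omega=\cV/Z_\Omega,\qquad \mathbb D=\{(s,s)\mid s\in\R\}.$$

\begin{proposition}\label{extcor}
Let $P\in G^{\R^2}$ have order $(\mu,m)$ and $\sigma(P)=1$. Let $B\in G$, and let $b$ be the value of $\sigma(B)$ at the corner. Then $(P,B)\in1+\Psi_1$ and
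\begin{equation}\label{anomaly}
\dcor((P,B))=-i\,\tau\big(\mu\{\log\lambda,\log\det b\}_C+(\mu-m)\,\partial_p\log\det b\big).
\end{equation}
Moreover:
\begin{itemize}
\item[a)] $\cV_\Omega=\cV$ if $\Omega=\{0\}$, or if $n\ge3$ and $\Omega\subset\mathbb D$.
\item[b)] $\cV_\Omega=0$ if $\Omega\not\subset\mathbb D$.
\item[c)] For every $\Omega$, $\dcor$ extends to a homomorphism $G^\Omega\to\cV_\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
Locally $P$ has the symbol $w+w'$, where $w=q^\mu r^m$ is scalar and $w'$ has order $(\mu-1,m-1)$. Let $\tilde b$ be the local symbol of $B$. Then $(P,B)-1=[P,B]P^{-1}B^{-1}$ has the leading symbol
$$\big(-i\{w,\tilde b\}+[w',\tilde b]\big)\,w^{-1}\tilde b^{-1},$$
whose trace is $-i\{\log w,\log\det\tilde b\}$. At the corner, $\log w$ becomes $\mu\log\lambda+(m-\mu)t$, and $\{t,\cdot\}=-\partial_p$. Together with \eqref{lead} this gives \eqref{anomaly}.

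Formula \eqref{divform} remains valid for $f=\log\lambda$, since $\partial_\eta f$ and $\partial_yf$ have degrees $-1$ and $0$. Hence
\begin{equation}\label{loglambda}
\tau(\{\log\lambda,g\}_C)=0\quad\text{for }g\in H_0,
\end{equation}
provided that $n\ge3$ or $g|_{p=0}=0$.

a) The case $\Omega=\{0\}$ is clear. Let $n\ge3$. As $\sigma(B)$ extends over the balls of $Y_e$, we have $\det b=b_0(y)e^g$ with $g\in H_0$. The function $\{\log\lambda,\log b_0\}_C$ is odd in $\eta$, so $\tau$ vanishes on it. By \eqref{loglambda}, the right-hand side of \eqref{anomaly} is zero for $\mu=m$.

b) Choose $(\mu,m)\in\Omega$ with $\mu\ne m$. Take $B$ with a scalar leading symbol whose corner value is $e^g$, where $g|_{p=0}=0$. By \eqref{anomaly} and \eqref{loglambda}, it suffices to see that $g\mapsto\tau(\partial_pg)$ is onto. Let $w=w(y)$ be supported in a chart, with integral $1$. For $g=wpa^1$, cf.\ \eqref{models}, we get $(0,d!)$. For $n\ge3$ and $g=wpa^0$, the first component is nonzero. For $n=2$ and $g=\chi pv$ with $v\in F_j$, the first component is $v$.

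c) By b) we may assume $\Omega\subset\mathbb D$. Then $G^\Omega$ is the semidirect product of $G$ and $\{W^s\mid(s,s)\in\Omega\}$. Modulo $Z_\Omega$, $\dcor$ is invariant under conjugation by these $W^s$. So we can put $\dcor(BW^s)=\dcor(B)$.
\end{proof}

In the remaining case $n=2$, $\Omega\subset\mathbb D$, the group $Z_\Omega$ is described by \eqref{anomaly}.

\section{Symbols as Sums of Poisson Brackets}

Let $f\in S^{\mu,m}$ and $b\in S^{\mu',m'}$, where all four orders are integers $\le0$. We call $\{f,b\}$ an \emph{$N$-bracket} if $\mu+\mu'\le1-N$ and $m+m'\le1-N$. An $N$-bracket lies in $S_N$. The following proposition shows that $\tau$ and $\Res$ are the only obstructions to writing a symbol in terms of such brackets.

\begin{proposition}\label{brackets}
Let $N\ge1$ and $c\in S_N$. Assume that $\tau(c^\sharp)=0$ if $N=1$, and that $\Res c=0$ if $N=n$. Then, modulo $S_{N+1}$, $c$ is a finite sum of $N$-brackets.

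For $N>n$, the first entries can be taken from a finite list independent of $c$ and $N$. The second entries then lie in $S_{N-2}$ and depend linearly and continuously on $c$.
\end{proposition}

\begin{proof}
In a chart put
$$f_0=\langle x\rangle^{-1},\qquad f_i=x_if_0,\qquad g_0=\langle\xi\rangle^{-1},\qquad g_i=\xi_ig_0.$$
From $x_i=f_i/f_0$ and $\xi_i=g_i/g_0$ we obtain
\begin{align}
\partial_{\xi_i}b&=\{f_0,f_ib/f_0^2\}-\{f_i,b/f_0\},\label{V}\\
\partial_{x_i}b&=\{g_i,b/g_0\}-\{g_0,g_ib/g_0^2\}.\label{H}
\end{align}
Let $b\in S^{\mu,m}$ be supported over the chart. We may multiply the first entries by a cut-off function in $x$ which is $1$ near the support of $b$. With $N'=\max(N,2)$, the brackets in \eqref{V} are $N$-brackets if $\mu\le1-N$ and $m\le-N'$. Those in \eqref{H} are $N$-brackets if $\mu\le-N'$ and $m\le1-N$.

\emph{The case $N\ne n$.} For $c$ supported over a chart, Euler's identity gives
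\begin{align}
c&\equiv(n-N)^{-1}\dv_\xi(\xi c)\mod S^{-N-1,m},&&c\in S^{-N,m},\label{E1}\\
c&\equiv(n-N)^{-1}\dv_x(xc)\mod S^{\mu,-N-1},&&c\in S^{\mu,-N}.\label{E2}
\end{align}
For $N\ge2$ we use a fixed partition of unity, apply \eqref{E1}, and then apply \eqref{E2} to the remainder. In view of \eqref{V} and \eqref{H}, this proves the claim, including the addendum for $N>n$.

For $N=1$, Proposition \ref{corner} and \eqref{cornerbracket} allow us to subtract $1$-brackets so that $c^\sharp=0$. Then $c=c_1+c_2$ with $c_1\in S^{-1,-2}$ and $c_2\in S^{-2,-1}$. We apply \eqref{E1} to $c_1$ and \eqref{E2} to $c_2$.

\emph{The case $N=n$.} We first make $\omega_c$ vanish. On the $j$-th end, $\omega_c=\omega_0(y)\,dt$ modulo a density that is smooth on $\Mb$. We regard densities as forms of top degree, twisted by the orientation bundle. Since $\Res_jc=0$, we have $\omega_0=d\gamma_j$ on $C_j$. Subtracting the differential of a cut-off of $\pm\gamma_j\wedge dt$ on each end leaves a smooth density on $\Mb$. This density is exact, because $\Mb$ is connected and has nonempty boundary.

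Now apply a partition of unity to the resulting primitive of $\omega_c$. We find that $\omega_c$ is a finite sum of terms $\dv w(x)\,dx$, where each $w$ is a vector field supported in a chart whose components are classical symbols of order $1-n$. By \eqref{H}, $\dv_x(w\langle\xi\rangle^{-n})$ is a sum of $n$-brackets. Its density is a fixed nonzero multiple of $\dv w\,dx$. So we may assume that $\omega_c=0$, and then that $c$ is supported over a chart.

By Lemma \ref{div}, $c=\dv_\xi b+c'$ with $b$ of order $(1-n,-n)$ and $c'\in S^{-n-1,-n}$. Finally $c'=\dv_\xi b'$ for
$$b'(x,\xi)=\xi\int_0^1s^{n-1}c'(x,s\xi)\,ds
=\frac{\xi}{|\xi|^{n}}\Big(\int_0^\infty-\int_{|\xi|}^\infty\Big)v^{n-1}c'\Big(x,\frac{v\xi}{|\xi|}\Big)\,dv .$$
The first expression shows that $b'$ is smooth. The second shows that it is classical of order $(1-n,-n)$. Now \eqref{V} completes the proof.
\end{proof}

\section{The Classification of Determinants}

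We can now state the main result. Together with Proposition \ref{extcor} it gives \eqref{intro}.

\begin{theorem}\label{main}
For every subgroup $\Omega\subset\R^2$, the homomorphism
$$(\ord,\sigma,\dres,\dcor):G^\Omega\longrightarrow\Omega\times\Gamma\times\C^k\times\cV_\Omega$$
is onto, and each element of its kernel is a finite product of commutators in $G^\Omega$. Consequently
$$(G^\Omega)^{\ab}\cong\Omega\times\Gamma^{\ab}\times\C^k\times\cV_\Omega .$$
\end{theorem}

Thus every homomorphism from $G^\Omega$ to an abelian group is, in a unique way, the product of homomorphisms of the order, the principal symbol, $\dres$ and $\dcor$.

For scalar operators on $\R^n$, the space $Y$ is homeomorphic to $\mathbb S^{2n-1}$. Every invertible symbol then has a logarithm, hence index zero. We obtain:

\begin{corollary}
For scalar operators on $\R^n$, $n\ge3$,
$$G^{\ab}\cong C^\infty(Y,\C^\times)\times\C^3,\qquad
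(G^{\R^2})^{\ab}\cong\R^2\times C^\infty(Y,\C^\times)\times\C .$$
\end{corollary}

\begin{corollary}
Every homomorphism from $G^\Omega$ to an abelian group is trivial on $G\cap(1+\Psi_{n+1})$. In particular, none of them extends the Fredholm determinant.
\end{corollary}

The proof of Theorem \ref{main} occupies the rest of this section. We write $H$ for the commutator subgroup of $G$. An elliptic operator of index zero becomes invertible after adding an element of $\cK$. We use this without comment for operators whose principal symbol is an exponential.

\subsection{Lowering the Order}

\begin{lemma}\label{step}
{\rm a)} Let $N\ge1$ and $c\in\Psi_N$. Assume that $\tau(c)=0$ if $N=1$, and that $\Res c=0$ if $N=n$. Then some element of $H$ equals $1+c$ modulo $\Psi_{N+1}$.

{\rm b)} There are $U_1,\dots,U_J\in G$ and, for each $N>n$, continuous linear maps $b_i:\Psi_N\to\Psi_{N-2}$ such that
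$$U_ib_i(c)U_i^{-1}-b_i(c)\in\Psi_N,\qquad \sum_i\big(U_ib_i(c)U_i^{-1}-b_i(c)\big)\equiv c\mod\Psi_{N+1}.$$
\end{lemma}

\begin{proof}
We split the leading symbol of $c$ into a traceless part and a scalar part, and use the identity
\begin{equation}\label{comm}
(U,1+b)=1+(UbU^{-1}-b)(1+b)^{-1}.
\end{equation}

There are finitely many automorphisms $u_i=\exp v_i$ of $E$ over $\Mb$ such that $(b_i)\mapsto\sum_i(u_ib_iu_i^{-1}-b_i)$ maps onto the traceless endomorphisms in every fibre. Indeed, this can be arranged at any given point, it is an open condition, and $\Mb$ is compact. The resulting bundle map has a smooth right inverse. With \eqref{comm}, this takes care of the traceless part in both a) and b).

To the scalar part we apply Proposition \ref{brackets}. Let $\{f,b\}$ be an $N$-bracket with $f\in S^{\mu,m}$ and $b\in S^{\mu',m'}$. Choose $U,V\in G$ which are equal to $1+\Op(e^f-1)$ and $1+\Op(e^b-1)$ modulo $\cK$. Then
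$$(U,V)-1=[U-1,V-1]\,U^{-1}V^{-1}$$
lies in $\Psi_N$ and has the leading symbol $-i\{e^f,e^b\}e^{-f-b}=-i\{f,b\}$. Leading symbols add when elements of $1+\Psi_N$ are multiplied, so a) follows. In the same way, $U\Op(b)U^{-1}-\Op(b)$ lies in $\Psi_N$ and has the leading symbol $-i\{f,b\}$. So b) follows from the second part of Proposition \ref{brackets}.
\end{proof}

Let $\mathcal T=G\cap(1+\Psi_{n+3})$. The Fredholm determinant $\det_F$ is defined on this group.

\begin{lemma}\label{iterate}
For $g\in\mathcal T$ there is $h\in H\cap\mathcal T$ with $\det_Fh=1$ and $h^{-1}g\in1+\cK$.
\end{lemma}

\begin{proof}
We first compute modulo $\cK$, so that all elements of $1+\Psi_1$ are invertible. For $V=(V_1,\dots,V_J)$ put $h(V)=\prod_i(U_i,V_i)$. We construct $V_i^N\in1+\Psi_{n+1}$, for $N\ge n+3$, such that
$$c_N:=g-h(V^N)\in\Psi_N.$$
Start with $V_i^{n+3}=1$, and put $V_i^{N+1}=V_i^N(1+b_i(c_N))$. We have
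$$(U,VZ)=(U,V)\cdot V(U,Z)V^{-1}.$$
Since $\Psi_1\Psi_N$ and $\Psi_N\Psi_1$ lie in $\Psi_{N+1}$, Lemma \ref{step}\,b) and \eqref{comm} give
$$h(V^{N+1})\equiv h(V^N)+c_N\mod\Psi_{N+1}.$$
So $c_{N+1}\in\Psi_{N+1}$.

As $V_i^{N+1}-V_i^N\in\Psi_{N-2}$, asymptotic summation yields $V_i\in G\cap(1+\Psi_{n+1})$ with $V_i-V_i^N\in\Psi_{N-2}$ for all $N$. Then $h=h(V)$ equals $g$ modulo $\cK$. Each $V_i-1$ is of trace class, hence $\det_F(U_i,V_i)=1$.
\end{proof}

\subsection{Regularizing Operators}

The next lemma is an unstable relative of the computation of $K_1$ for operator ideals, cf.\ Cuntz and Thom \cite{CT}. The telescoping argument is classical. The interpolation estimate for eigenvectors is as in Cia\'s \cite{Cias}.

\begin{lemma}\label{smooth}
If $g\in G\cap(1+\cK)$ and $\det_Fg=1$, then $g\in H$.
\end{lemma}

\begin{proof}
Any two orthogonal projections $\pi\in\cK$ of rank one are conjugate in $G\cap(1+\cK)$. So the class $\theta(z)$ of $1+(z-1)\pi$ in $G/H$ does not depend on $\pi$, and $\theta:\C^\times\to G/H$ is a homomorphism.

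Let $a\in\cK$ be normal with $1+a$ invertible. Then $\log(1+a)=a+a\varphi(a)a$, with a bounded Borel function $\varphi$ on the spectrum, so $\log(1+a)\in\cK$. By polar decomposition, $g=e^{s_1}e^{is_2}$ with self-adjoint $s_1,s_2\in\cK$. It therefore suffices to show that $e^s$ has the class $\theta(e^{\Tr s})$ for each normal $s\in\cK$, $s\neq0$.

Write $s=\sum_j\nu_j\pi_j$, where $|\nu_1|\ge|\nu_2|\ge\dots$ are the moduli of the nonzero eigenvalues, and the $\pi_j$ project onto orthonormal eigenvectors $e_j$. For every $\epsilon>0$ we have $\sum_j|\nu_j|^\epsilon<\infty$. Moreover $\|W^le_j\|\le C_l|\nu_j|^{-1}$ for all $l$. By interpolation with $\|e_j\|=1$,
$$\|W^le_j\|\le C_{l,\epsilon}|\nu_j|^{-\epsilon}\qquad\text{for all }l\ge0,\ \epsilon>0.$$
Consequently:
\begin{itemize}
\item[$(*)$] if $M_j$ acts on the span of $e_j,e_{j+1}$, vanishes on its orthogonal complement, and has norm $O(|\nu_{j+1}|^\alpha)$ for some $\alpha>0$, then $\sum_jM_j\in\cK$.
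\end{itemize}
Put $t_j=\sum_{i>j}\nu_i$. Then $t_j=O(|\nu_{j+1}|^{1/2})$, and
\begin{equation}\label{telescope}
s=(\Tr s)\pi_1+\sum_jt_j(\pi_{j+1}-\pi_j)=(\Tr s)\pi_1+s'+s'',
\end{equation}
where $s'$ and $s''$ collect the odd and the even $j$. The three summands commute.

Each of $e^{s'}$ and $e^{s''}$ is a direct sum of blocks $\mathrm{diag}(z_j,z_j^{-1})$, $z_j=e^{-t_j}$, and an identity. Let $E_{12}(\cdot)$ and $E_{21}(\cdot)$ be the elementary $2\times2$ matrices. For $z=1+a^2$,
$$\mathrm{diag}(z,z^{-1})=E_{12}(a)\,E_{21}(a)\,E_{12}(-a/z)\,E_{21}(-az).$$
For $c\neq0$,
$$E_{12}(c)=\big(\mathrm{diag}(1+|c|^{1/2},1),\,E_{12}(c|c|^{-1/2})\big),$$
and similarly for $E_{21}$. So each block is a product of four commutators of matrices of the form $1+O(|t_j|^{1/4})$. By $(*)$, the direct sums of these matrices belong to $G\cap(1+\cK)$. Hence $e^{s'},e^{s''}\in H$.
\end{proof}

\begin{lemma}\label{alldet}
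$\det_F(H\cap\mathcal T)=\C^\times$.
\end{lemma}

\begin{proof}
We work in a relatively compact chart. Let $\varphi\in C_c^\infty$ be real and nonzero, and let $f_i\in C_c^\infty$ be real and equal to $x_i$ near the support of $\varphi$. Let $\beta_i\in C^\infty(\R^n)$ equal $\xi_i|\xi|^{-n}$ for $|\xi|\ge1$, and put $B_i=\varphi\beta_i(D)\varphi$. The function $\dv\beta$ has compact support and integral $|\mathbb S^{n-1}|$. Therefore
\begin{equation}\label{kappa}
\kappa:=\sum_i[f_i,B_i]=\sqrt{-1}\,\varphi\,(\dv\beta)(D)\,\varphi\in\cK,\qquad\Tr\kappa\ne0.
\end{equation}
Let $F_i=R+f_i$ with a large constant $R$, so that $F_i\in G$. By \eqref{comm}, for small $z\in\C$,
$$D(z):=\prod_i(F_i,1+zB_iF_i)=\prod_i\big(1+z[f_i,B_i](1+zB_iF_i)^{-1}\big)=1+z\kappa+z^2c(z),$$
where $c$ is holomorphic. Since $[f_i,B_i]$ has order $-n$ and $B_i$ has order $1-n$, the operator $c(z)$ has order $(1-2n,-\infty)$. Hence $c(z)\in\Psi_{n+1}$.

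Multiply $D(z)$ by $\prod_i\big(U_i,1-z^2b_i(c(z))\big)$. By Lemma \ref{step}\,b), the product has the same form, but with $c(z)\in\Psi_{n+2}$. Repeating this once, we get a holomorphic family $1+z\kappa+z^2c(z)$ in $H\cap\mathcal T$. Its Fredholm determinant is $1+z\Tr\kappa+O(z^2)$, so it takes all values near $1$. These generate $\C^\times$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The map $\ord$ is onto, and so is $\sigma:G\to\Gamma$. By \eqref{lead} and Proposition \ref{corner}, operators in $1+\Psi_1$ realize every value of $\dcor$. Operators in $1+\Psi_n$ realize every value of $\dres$ and have $\dcor=0$. This proves surjectivity.

We next show that $\mathcal T\subset H$. Let $g\in\mathcal T$. By Lemma \ref{alldet} we may assume that $\det_Fg=1$. By Lemma \ref{iterate} we may assume in addition that $g\in1+\cK$. Then Lemma \ref{smooth} applies.

Now let $A$ lie in the kernel. Then $A\in G$, $\sigma(A)=1$, $\dres(A)=0$ and $\dcor(A)\in Z_\Omega$. The commutators $(P,B)$ that define $Z_\Omega$ lie in $1+\Psi_1$ and are annihilated by $\dres$. Multiplying $A$ by finitely many of them and their inverses, we achieve $\delta(A)=0$ in $\C^k\times\cV$.

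Suppose that $A=1+c$ with $c\in\Psi_N$, as is the case for $N=1$. By \eqref{lead}, $c$ satisfies the assumptions of Lemma \ref{step}\,a). So there is $h\in H$ with $h^{-1}A\in1+\Psi_{N+1}$, and again $\delta(h^{-1}A)=0$. After $n+2$ steps we arrive in $\mathcal T\subset H$. Thus the kernel consists of products of commutators.

Finally, a surjective homomorphism whose kernel lies in the commutator subgroup induces an isomorphism of the abelianizations.\qed

\section{Relation to Zeta Functions and Other Trace Functionals}

\subsection{The Pole of the Zeta Function}

Let $M=\R^n$, and let $A$ have order $(\mu,m)$ with $\mu,m>0$. Assume, as in \cite[Section 5]{MSS}, that $A$ is parameter-elliptic with respect to a sector about the negative axis and has no spectrum in that sector. The function $\zeta_A(z)=\Tr A^{-z}$ then extends meromorphically, with at most a simple pole at $0$. The following formula is the counterpart of Scott's relation between the residue determinant and $\zeta_A(0)$.

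\begin{proposition}
We have
$$\res_{z=0}\zeta_A(z)=-\frac{\dres(A)}{\mu m}.$$
In particular, $\mu m\res_{z=0}\zeta_A$ is additive under composition whenever the three zeta functions involved are defined.
\end{proposition}

\begin{proof}
Let $[\cdot]$ be a smooth positive function equal to $|\cdot|$ outside the unit ball. We take $r=[x]$ and $Q=\langle D\rangle$. By \cite{MSS06}, $A^z$ has the symbol $[\xi]^{\mu z}[x]^{mz}a(z)$, where $a$ is holomorphic with values in the symbols of order $(0,0)$, and $a(0)=1$.

Put $B_s=A^sQ^{-\mu s}X^{-ms}$. The function $\dres(B_s)=\dres(A^s)$ is smooth and additive in $s\in\R$. So \eqref{var} gives $\dres(A)=\Res\dot B_0$. The symbol of $\dot B_0$ is $a'(0)+\mu\log([\xi]/\langle\xi\rangle)$. The second term does not depend on $x$ and does not contribute, whence $\dres(A)=\Res a'(0)(x,D)$.

Now write $a(-z)=1-zc(z)$, so that $c(0)=a'(0)$. For large $\mathrm{Re}\,z$,
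$$\zeta_A(z)=(2\pi)^{-n}\iint[\xi]^{-\mu z}[x]^{-mz}\tr\big(1-zc(z)\big)\,dx\,d\xi .$$
The contribution of $1$ extends holomorphically to $z=0$. Expand $c(z)$ into homogeneous terms and integrate in polar coordinates. Only the term of degree $(-n,-n)$ produces a double pole, namely $\Res c(0)(x,D)/(\mu mz^2)$. Multiplication by $-z$ gives the assertion.
\end{proof}

\subsection{All Traces in Order Zero}

\begin{theorem}\label{traces}
The map $(\tr\sigma,\Res,\tau):\Psi^{0,0}\to C^\infty(Y)\times\C^k\times\cV$ is onto. Its kernel is the linear span of the commutators in $\Psi^{0,0}$.
\end{theorem}

\begin{proof}
The map vanishes on commutators, and surjectivity follows as in Theorem \ref{main}. Let $A$ be in the kernel. Note that $UbU^{-1}-b=[U,bU^{-1}]$, and that the commutator of the quantizations of the entries of an $N$-bracket $\{f,b\}$ has the leading symbol $-i\{f,b\}$.

We remove traceless leading symbols by means of the $u_i$ from the proof of Lemma \ref{step}, and scalar ones by Proposition \ref{brackets}. After finitely many steps, $A\in\Psi_{n+1}$. Iterating Lemma \ref{step}\,b) and summing asymptotically, we reduce to $A\in\cK$. By \eqref{kappa} we may assume that $\Tr A=0$. Passing to real and imaginary parts, we may also assume that $A$ is self-adjoint.

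Now $A=s'+s''$ by \eqref{telescope}. With the sums taken over odd $j$,
$$s'=\Big[\sum\sqrt{t_j}\,e_{j+1}\otimes e_j^*,\ \sum\sqrt{t_j}\,e_j\otimes e_{j+1}^*\Big],$$
and both entries lie in $\cK$ by $(*)$. The same holds for $s''$.
\end{proof}

\section{Determinants on Closed Manifolds}\label{sec:closed}

Let now $M$ be closed and connected, of dimension $n\ge2$. Then $G$ is the group of invertible classical operators of order zero, and $\Psi_N$ is the space of operators of order $-N$. Let $G_0$ be the identity component of $G$. For $c\in\Psi_1$, the logarithm of Scott's determinant is
$$\res\log(1+c)=\sum_{l=1}^n\frac{(-1)^{l-1}}l\res c^l .$$
It is additive on $1+\Psi_1$ and satisfies the analogue of \eqref{var}.

\begin{theorem}\label{closed}
Let $A\in G$ have principal symbol $1$, and let $\res\log A=0$. Then $A$ is a finite product of commutators of elements of $G_0$.
\end{theorem}

\begin{proof}
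We repeat the preceding arguments with $k=0$ and $r=1$. There is no corner, and the order in $x$ plays no role. In the case $N=n$ of Proposition \ref{brackets}, the density $\omega_c$ is exact because its integral $\res c$ is zero.

All commutators that we used are formed from operators whose principal symbol is an exponential. Such an operator is the product of an exponential in $G$ and an element of $G\cap(1+\Psi_1)$. The latter group is connected, since $1+zc$ is invertible for $z$ outside a discrete set. So these operators lie in $G_0$.

It remains to check that $\res\log(U,V)=0$ for the commutators in Lemma \ref{step}\,a). There $\sigma(V)$ is scalar. Join $U$ to $1$ by a smooth path $U_s$ in $G$. Then $D_s=(U_s,V)$ lies in $1+\Psi_1$, and
$$\frac d{ds}\res\log D_s=\res(D_s^{-1}\dot D_s)=0$$
by the trace property.
\end{proof}

Hence the value of an arbitrary multiplicative determinant on $G_0$ at an operator $AB$, with $\sigma(B)=1$, depends only on its value at $A$ and on $\res\log B$. In order zero, the conclusion of \cite{LP} that only the principal symbol and the residue determinant enter thus holds without continuity or differentiability.

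\section{Appendix: SG-pseudodifferential Operators on Manifolds with Ends}

We recall the standard properties of the calculus used above. See \cite{Schr,Mel94} and \cite[Sections 6 and 7]{MSS} for the calculus, and \cite{MSS06,BC} for complex powers.

\subsection{Manifolds and Symbols}

Outside a compact set, $M$ consists of the ends $(1,\infty)\times C_j$. We fix a smooth function $r>0$ and a metric which, for large $r$, are the first coordinate and $dr^2+r^2g_{C_j}$, respectively. Adding the $C_j$ at $1/r=0$ gives a compact manifold with boundary $\Mb$. The Hermitian bundle $E$ is smooth over $\Mb$, and on each end it is identified with a pull-back from $C_j$.

We use a finite atlas, over whose charts $E$ is trivial. It consists of relatively compact charts and of conic charts. The latter map onto truncated cones in $\R^n$, with $|x|=r$ and with transition maps homogeneous of degree one. Partitions of unity and cut-off functions are smooth on $\Mb$.

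In the charts, compactify the variable $\xi$ radially as well. This gives a compact manifold with corners $\overline T$, a bundle of closed balls over $\Mb$. With $q=(1+|\xi|^2)^{1/2}$, formed with the metric, the classical symbols are
$$S^{\mu,m}=q^\mu r^mC^\infty(\overline T).$$
They have expansions into terms $a^{(\mu-l)}$ homogeneous in $\xi$, and likewise in $x$. In a chart, $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$ refers to the Euclidean norm.

The boundary $Y=\partial\overline T$ consists of the face $|\xi|=\infty$ and the face $Y_e$ over $\partial\Mb$. They meet in the \emph{corner}. We have $S^{0,0}/S_1=C^\infty(Y)$. The Poisson bracket $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$ maps $S^{\mu,m}\times S^{\mu',m'}$ to $S^{\mu+\mu'-1,m+m'-1}$.

\subsection{Operators}

Orders add under composition, and the usual asymptotic formula for the symbol of a product holds in the charts. The atlas provides continuous linear maps $\Op$ from $\End E$-valued symbols to operators, and $s$ from operators to symbols. They preserve all orders, and on order $(\mu,m)$ they are inverse to each other modulo order $(\mu-1,m-1)$.

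The class of $s(A)$ modulo order $(\mu-1,m-1)$ is the \emph{leading symbol} of $A\in\Psi^{\mu,m}$. It is invariantly defined and multiplicative. The \emph{principal symbol} is
$$\sigma(A)=q^{-\mu}r^{-m}s(A)|_Y,$$
and $\sigma_e(A)$ is its restriction to $Y_e$. If $A\in\Psi^{\mu,m}$ and $B\in\Psi^{\mu',m'}$ have scalar leading symbols $a$ and $b$, then $[A,B]\in\Psi^{\mu+\mu'-1,m+m'-1}$ has the leading symbol $-i\{a,b\}$.

The space $\Psi^{0,0}$ is a Fr\'echet algebra, closed under holomorphic functional calculus in $\mathcal L(L^2)$. Its group of invertible elements is open, and inversion is holomorphic. The $\Psi_N$ are closed ideals, and $\Psi_{n+1}$ embeds continuously into the trace class. Series with terms $A_N\in\Psi_N$ can be summed asymptotically. The ideal $\cK$ consists of the operators with rapidly decreasing smooth kernels.

If $\sigma(A)$ is invertible, then $A$ is a Fredholm operator whose index depends only on the homotopy class of $\sigma(A)$. If the index is zero, $A$ can be made invertible by adding an element of $\cK$. We denote by $\Gamma$ the group of invertible elements of $C^\infty(Y,\End E)$ of index zero. The group $G^\Omega$ consists of all $A\in\Psi^{\mu,m}$, $(\mu,m)\in\Omega$, which have an inverse in $\Psi^{-\mu,-m}$, and $\ord A=(\mu,m)$.

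\subsection{Complex Powers}

Let $X$ be multiplication by $r$, let $\nabla$ be a unitary connection on $E$ over $\Mb$, and put
$$Q=(1+\nabla^*\nabla)^{1/2},\qquad W=(XQ^2X)^{1/2}.$$
The powers $X^s$, $Q^s$ and $W^s$ are one-parameter groups of classical operators of orders $(0,s)$, $(s,0)$ and $(s,s)$, with principal symbol $1$. After division by $r^s$, $q^s$ and $(qr)^s$, respectively, their symbols depend holomorphically on $s$ in order $(0,0)$. The operator $W^{-1}$ lies in a Schatten class. An operator $A$ belongs to $\cK$ if and only if $W^lAW^l$ is bounded on $L^2$ for every $l$.

\end{document}
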